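\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\dist}{\mathop{\rm dist}}

\begin{document}

\begin{center}
{\Large\bf Quantization of the Renormalized Chern-Simons Coefficient\\[2mm]
with Unscreened Coulomb Forces and Dynamical Photons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.6cm}

\begin{center}
{\bf Abstract}\\[3mm]
\begin{minipage}{13cm}
The quantization of the induced Chern-Simons coefficient is derived from the Dirac condition, without perturbation theory and without assuming short-range forces. Let lattice fermions on an $L\times L$ torus interact through an unscreened potential $r^{-\sigma}$ with any $\sigma>0$, and let $p$ states lie below a gap. Then the induced level, which is the Hall conductivity, is a multiple of $1/p$ up to a negative power of $L$. The gap is needed only at zero flux, and no average over fluxes is taken. The same holds at any coupling in (2+1)-dimensional lattice QED with a dynamical photon, and with slower convergence for a logarithmic potential, provided that the Meissner stiffness stays below $1/2\pi^2$ times the gap. A nonperturbative form of the Coleman-Hill theorem follows.\\[3mm]
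PACS numbers: 11.10.Kk, 11.15.Ha, 11.15.Yc, 73.43.Cd
\end{minipage}
\end{center}

\vspace*{1cm}

The values allowed for the Chern-Simons coefficient have been studied ever since topologically massive gauge theories were introduced. For a non-Abelian group they are restricted by large gauge transformations \cite{DJT}.

For an Abelian group the restriction comes from magnetic flux: the bare topological mass $m$ is quantized once monopoles are admitted \cite{HT}. Guo and Zhao \cite{GZ} considered the renormalized coefficient. They argued from two-loop graphs that the Dirac condition $eg=2\pi n$ makes $4\pi(m/e^2)_R$ an integer. In perturbation theory, Coleman and Hill \cite{CH} showed that the coefficient has no corrections beyond one loop, with massless charged particles and the Higgs phase as known exceptions \cite{Khare}.

Beyond perturbation theory the problem is that of the Hall conductivity of interacting particles. The classical arguments \cite{NTW} allow Coulomb forces, but they assume a gap for all fluxes through the torus and quantize only the average over fluxes. Hastings and Michalakis \cite{HM} removed both restrictions for interactions of finite range, and appealed to screening for the Coulomb force. Later theorems treat degenerate ground states \cite{BBDF}, exponentially small errors \cite{BDFW} and infinite systems \cite{inf}, again with short-range interactions. For power laws in two dimensions, local quasi-adiabatic flows are constructed in \cite{TW} for decay faster than $r^{-7}$, and weak coupling is treated in \cite{T} for decay faster than $r^{-4}$. An insulator, however, does not screen the $1/r$ tail. We know of no previous proof of quantization, from a gap at zero flux, that covers this tail, the logarithmic potential or a dynamical photon.

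In this letter we treat all three. Neutral operators interact as dipoles, and this suffices to bound multiple commutators of the total current for times up to order $\ln L$, or $\sqrt{\ln L}$ in the logarithmic case. Over such times we build a connection on the flux torus, as in \cite{HM}, but with the flux spread over all links. Each derivative with respect to the flux then costs a factor $1/L$. This power counting replaces the spatial localization used in the earlier proofs.

Take a periodic $L\times L$ square lattice with finitely many fermion species $c_{xs}$ and a fixed total number of fermions. The charge at $x$, in units of $e$, is $q_x=\sum_s c^\dagger_{xs}c_{xs}$. Let $h_\alpha$ run over the operators $c^\dagger_{xs}c_{xs'}$, the forward hoppings $c^\dagger_{x+\hat\jmath,s}e^{ieA_\ell}c_{xs'}$ on the links $\ell=(x,x+\hat\jmath)$, and their adjoints. The Hamiltonian is
\begin{equation}\label{H}
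H=H_F+H_0,\qquad H_F=\sum_\mu t_\mu h_\mu,\qquad
\sup_\alpha\sum_{\mu\ni\alpha}|t_\mu|(1+{\rm diam}\,\mu)^\beta\le t_0 .
\end{equation}
Here $0<\beta\le1$, each $h_\mu$ is a product of at most $r_0$ of the $h_\alpha$, and each term occurs together with its adjoint. This includes Wilson fermions, background magnetic fields, disorder and local interactions of any strength. We consider three choices of $H_0$.

(a) QED with a topological mass $m$, in the Coulomb gauge. The noncompact link fields $A$ and $\Pi$ have zero divergence and zero mean in each direction. They obey $[A_\ell,\Pi_{\ell'}]=i{\cal P}_{\ell\ell'}$, where $\cal P$ is the orthogonal projector on such fields. Let $d$ be the lattice gradient, $B={\rm curl}\,A$, and $\bar B_x$ the mean of $B$ over the four plaquettes at $x$. Then
\begin{equation}\label{qed}
H_0=\frac12\sum E^2+\frac12\sum B^2,\qquad E=-\Pi-d(d^Td)^{-1}(eq-m\bar B).
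\end{equation}
The inverse is set to zero on constants, so the Gauss law ${\rm div}E+m\bar B=eq$ holds with a neutralizing background. For each charge configuration $H_0$ is a shifted oscillator with positive frequencies. Since $H_F$ is bounded, $H$ has discrete spectrum.

(b) An instantaneous potential: $A=0$ and $H_0=\frac12\sum V(x-y)q_xq_y$, with $V(x)=V_0|x|^{-\sigma}$, $\sigma>0$. Here $|x|$ is the Euclidean distance on the torus and $V(0)=0$. We lower $\beta$ if necessary so that $\beta<\sigma$.

(c) The same with $V(x)=-V_0\ln|x|$.

Fluxes $\theta=(\theta_1,\theta_2)$ are introduced by multiplying each forward hopping in direction $j$ by $e^{i\theta_j/L}$, and its adjoint by $e^{-i\theta_j/L}$. This defines $H(\theta)$, and we write $\partial_j=\partial/\partial\theta_j$. Because the charges are integers, one Dirac quantum of flux is unobservable:
\begin{equation}\label{dirac}
H(\theta+2\pi\hat\jmath)=U_jH(\theta)U_j^\dagger,\qquad
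U_j=\exp\Big(\frac{2\pi i}{L}\sum_x x_jq_x\Big),\qquad [U_1,U_2]=0 .
\end{equation}
This is the form in which we use the Dirac condition.

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $H(0)$. We assume, with $p$ and $\gamma$ independent of $L$, that
\begin{equation}\label{gap}
\lambda_{p+1}-\lambda_p\ge\gamma>0 .
\end{equation}
The projector $P$ on the lowest $p$ states is then smooth in some neighborhood of $\theta=0$, whose size will not matter. Put $P^\perp=1-P$ and define, at $\theta=0$,
\begin{equation}\label{kD}
k=\frac{2\pi i}{p}\Tr P[\partial_1P,\partial_2P],\qquad D_j=\partial_j^2\Tr PH .
\end{equation}
Thus $k$ is the Kubo Hall conductivity in units of $e^2/2\pi$, averaged over the $p$ states, and $D_j$ is their total stiffness.

In case (a), $\theta_j/eL$ is the uniform mode of the gauge field, and all other modes are dynamical. The bare Chern-Simons term of the uniform mode is $(m/2e^2)(\theta_1\dot\theta_2-\theta_2\dot\theta_1)$. The Berry phase adds $(k/4\pi)(\theta_1\dot\theta_2-\theta_2\dot\theta_1)$, while $D_j$ gives a Meissner mass term. We therefore define the renormalized coefficient at zero momentum by
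\begin{equation}\label{mR}
2\pi\Big(\frac m{e^2}\Big)_R=2\pi\frac m{e^2}+k .
\end{equation}
Below, $C$ and $c$ are positive constants that depend only on the fixed parameters, and not on $L$ or $\theta$. We take $L$ large.

We first collect the algebra common to the three cases. There are Hermitian fields $f_a$ and real matrices $G$, $\Omega$, $M$ such that
\begin{equation}\label{alg}
\begin{gathered}{}
[f_a,h_\alpha]=G_{a\alpha}h_\alpha,\qquad [f_a,f_b]=i\Omega_{ab},\qquad
i[H_0,f_a]=\sum_b\Omega_{ab}f_b,\\
[H_0,h_\alpha]=\Phi_\alpha h_\alpha,\qquad
\Phi_\alpha=\sum_aM_{\alpha a}f_a+\mbox{real constant}.
\end{gathered}
\end{equation}
Let $v\ge1$ bound the sum of absolute values in every row and column of these matrices.

In case (a) the $f_a$ are the $E$ and the $B$, and $M=G^T$. The projector ${\cal P}+d(d^Td)^{-1}d^T$ omits only the uniform fields. Hence, if $\ell,\ell'$ have directions $j,j'$ and $h$ is a forward hopping on $\ell'$,
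\[
[E_\ell,h]=-e(\delta_{\ell\ell'}-L^{-2}\delta_{jj'})h,\qquad [B,h]=0,\qquad [B,E]=-i\,{\rm curl}.
\]
At momentum $\xi\neq0$ we have $d_j=2i\sin(\xi_j/2)$ and $\bar B=\cos(\xi_1/2)\cos(\xi_2/2)B$. Eq.~(\ref{qed}) then shows that parallel components of $E$ commute, and that $[E_1,E_2]$ has the symbol $im\cos(\xi_1/2)\cos(\xi_2/2)$. Its kernel is $im(\frac14-L^{-2})$ for links that touch and $-imL^{-2}$ otherwise. So $v=O(1)$.

In cases (b) and (c) put $\Gamma=dVd^T$ and $\Lambda=1+\max_\ell\sum_{\ell'}|\Gamma_{\ell\ell'}|$, and choose $f_\ell=(dVq)_\ell/\sqrt\Lambda$. Then $\Omega=0$, and for the same $h$,
\[
[f_\ell,h]=\Lambda^{-1/2}\Gamma_{\ell\ell'}h,\qquad
[H_0,h]=\big(\Lambda^{1/2}f_{\ell'}-\tfrac12\Gamma_{\ell'\ell'}\big)h .
\]
Thus $v=O(\sqrt\Lambda)$. A similar rescaling is used for the Vlasov-Poisson equation in \cite{LP}. The entries of $\Gamma$ are second differences of $V$, and are $O((1+r)^{-2-\sigma})$ at distance $r$, with $\sigma=0$ in case (c). The exceptions are $O(L)$ entries per row, halfway around the torus, which are $O(L^{-1-\sigma})$. Therefore $v=O(\sqrt{\ln L})$ in case (c). In case (b), $v=O(1)$ and moreover
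\begin{equation}\label{weight}
\sum_{\ell'}(1+\dist(\ell,\ell'))^\beta|\Gamma_{\ell\ell'}|\le C .
\end{equation}

We now bound multiple commutators. Estimates of this kind are known for summable interactions \cite{LR}. The new point is that the local electric field $\Phi_\alpha$ need not be bounded. Let $O_a$ run over all the $h_\alpha$ and all the fields, let $\delta_a=[O_a,\,\cdot\,]$, and for $n\le3$ set
\[
|X|_n=\sum_{a_1,\dots,a_n}\|\delta_{a_1}\cdots\delta_{a_n}X\|,\qquad
\|X\|_n=\|X\|+|X|_1+\dots+|X|_n .
\]
The Leibniz rule gives $\|XY\|_n\le2^n\|X\|_n\|Y\|_n$. Each $h_\alpha$ commutes with all but a bounded number of the others, so eq.~(\ref{alg}) and induction on $n$ give
\begin{equation}\label{elem}
\|h_\alpha\|_n\le Cv^C,\qquad \sum_a\|\delta_a\Phi_\alpha\|_n\le Cv^C .
\end{equation}
Let $\tau_t(X)=e^{itH(\theta)}Xe^{-itH(\theta)}$. We claim that for $X$ in the algebra generated by the $\tau_s(h_\alpha)$,
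\begin{equation}\label{prop}
\|\tau_t(X)\|_n\le Cv^Ce^{Cv|t|}\|X\|_n .
\end{equation}
In case (a) all identities are understood on Schwartz functions of $A$, which the dynamics preserves. At fixed $L$ the left side of (\ref{prop}) is locally bounded in $t$. Indeed, the Dyson series in $H_F$ converges factorially, and a commutator with a field multiplies each monomial by a number at most proportional to its degree.

To prove (\ref{prop}), set $\Phi_a=0$ when $O_a$ is a field. For any $Z$ the Leibniz rule gives
\begin{equation}\label{key}
\big[\,i[H,O_a],Z\big]=i\Phi_a\,\delta_aZ+\sum_{b,\nu}c^\nu_{ab}\,u^\nu_{ab}\,(\delta_bZ)\,\tilde u^\nu_{ab},
\qquad \sup_b\sum_{a,\nu}|c^\nu_{ab}|\le Cv,
\end{equation}
where $u,\tilde u$ are products of boundedly many $h$'s. The coefficients have four sources. The identity $[\Phi_\alpha h_\alpha,Z]=\Phi_\alpha\delta_\alpha Z+\sum_bM_{\alpha b}(\delta_bZ)h_\alpha$ contributes $M$. The commutator $[H_0,f_a]$ contributes $\Omega$. The commutator $t_\mu[h_\mu,f_a]$ is a multiple of $h_\mu$, and the absolute values of these multiples sum over $a$ to at most $r_0v|t_\mu|$. Finally, $t_\mu(h_\mu h_\alpha-h_\alpha h_\mu)$ vanishes unless $\alpha$ touches a factor of $h_\mu$. The bound in (\ref{key}) now follows from (\ref{H}), since the flux changes only the phases of the $t_\mu$.

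Put $X_{\bf a}=\delta_{a_1}\cdots\delta_{a_n}\tau_t(X)$. Differentiate in $t$ and move $H$ outward with $\delta_a(i[H,Z])=i[H,\delta_aZ]-[i[H,O_a],Z]$. By (\ref{key}),
\begin{equation}\label{ode}
\dot X_{\bf a}=i\Big(H-\sum_{l=1}^n\Phi_{a_l}\Big)X_{\bf a}-iX_{\bf a}H+R_{\bf a}.
\end{equation}
The remainder has terms of two kinds. In the first, all of $\delta_{a_1},\dots,\delta_{a_{l-1}}$ act on the factor $\delta_bZ$ in (\ref{key}). Their norms sum over $\bf a$ to at most $Cv|\tau_t(X)|_n$. In the second, some of these derivations act on $\Phi$, $u$ or $\tilde u$, so fewer than $n$ act on $\tau_t(X)$. Summing first over the indices of the former, with (\ref{elem}), bounds these terms by $Cv^C\|\tau_t(X)\|_{n-1}$.

The operator $H-\sum_l\Phi_{a_l}$ is self-adjoint, because $\Phi$ is linear in the fields. The first two terms of (\ref{ode}) therefore generate left and right multiplication by unitaries, which preserves the norm however large $\Phi$ is. For $t\ge0$ it follows that
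\[
|\tau_t(X)|_n\le|X|_n+\int_0^t\Big(Cv|\tau_s(X)|_n+Cv^C\|\tau_s(X)\|_{n-1}\Big)ds,
\]
and likewise for $t<0$. Gronwall's inequality and induction on $n$ prove (\ref{prop}).

Call $Q=\sum b_\mu h_\mu$ extensive if $|b_\mu|\le C|t_\mu|$. Then $\|Q\|_n\le Cv^CL^2$. Expanding $[h_\mu,X]$ by the Leibniz rule also gives $\|[Q,X]\|_{n-1}\le Cv^C\|X\|_n$. We use (\ref{prop}) and $[\tau_t(Q),X]=\tau_t([Q,\tau_{-t}(X)])$ repeatedly. For $n\le4$ extensive operators the result is
\begin{equation}\label{multi}
\big\|[\tau_{t_1}(Q_1),[\tau_{t_2}(Q_2),\dots,\tau_{t_n}(Q_n)]]\big\|\le Cv^Ce^{Cv\max|t_l|}L^2 .
\end{equation}
The Jacobi identity extends this to any bracketing. Only one factor of the volume appears.

We next construct the connection, a version of quasi-adiabatic continuation \cite{QA} with a sharp cutoff in time. Let $w$ be the $N$-fold convolution of the uniform probability density on $[-2/\gamma,2/\gamma]$, with $N\ge2$. It is even, vanishes for $|t|>T=2N/\gamma$, and has $\int|w'|\le\gamma/2$. Its Fourier transform obeys $|\hat w(\omega)|\le|\gamma/2\omega|^N$. For every $\theta$ put
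\begin{equation}\label{K}
\begin{gathered}
J_j=\partial_jH,\qquad K_j=\int dt\,w(t)\int_0^tds\,\tau_s(J_j),\qquad
\nabla_j=\partial_j-i[K_j,\,\cdot\,],\\
\bar J_j=\nabla_jH=\int dt\,w(t)\tau_t(J_j),\qquad S_j=\nabla_j\bar J_j,\\
F=\partial_1K_2-\partial_2K_1-i[K_1,K_2].
\end{gathered}
\end{equation}
Parallel transport along a path is the unitary solution of $dY=i\sum_jK_jY\,d\theta_j$. It satisfies $d(Y^\dagger XY)=\sum_jY^\dagger(\nabla_jX)Y\,d\theta_j$, and it preserves the domain of $H$ since $[H,K_j]$ is bounded.

Consider iterated commutators whose entries are flux derivatives of $H$, each evolved for a time at most $T$, with $n$ flux derivatives in total. We say that an operator has {\it order} $n$ if it is a sum or integral of these, with $\theta$-independent coefficients of total absolute weight at most $CT^C$. An $l$-th derivative of $H$ is $L^{-l}$ times an extensive operator. So (\ref{multi}) gives
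\begin{equation}\label{count}
\|X\|\le Ce^{CvT}L^{2-n}\qquad\mbox{if $X$ has order $n\le4$.}
\end{equation}
Orders add under commutators. Since
\[
\partial_j\tau_t(Q)=\tau_t(\partial_jQ)+i\int_0^t[\tau_s(J_j),\tau_t(Q)]\,ds,
\]
both $\partial_j$ and $\nabla_j$ raise the order by one. Thus $K_j$ and $\bar J_j$ have order 1, $S_j$ and $F$ have order 2, and uniformly in $\theta$,
\begin{equation}\label{eps}
\|\nabla_jS_j\|,\ \|\nabla_jF\|=O(\varepsilon),\qquad
\varepsilon=\frac{e^{C_0vT}}{L}+v^{C_0}2^{-N}.
\end{equation}
Here $C_0$ is a sufficiently large constant. We choose $N$ to be the integer part of $\gamma\ln L/(4C_0v)$, so that $e^{C_0vT}\le L^{1/2}$. Then
\begin{equation}\label{rate}
\varepsilon\le CL^{-c}\ \mbox{ in cases (a), (b)},\qquad
\varepsilon\le Ce^{-c\sqrt{\ln L}}\ \mbox{ in case (c)}.
\end{equation}

The gap has not been used so far. We now use it at $\theta=0$. Let $\sum'$ run over the $p$ lowest eigenstates, each denoted by $0$, and over all other eigenstates $n$, and let $\omega\ge\gamma$ be their energy difference. By (\ref{multi}), the quantity
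\[
\Tr P[\tau_t(J_j),J_j]=-2i\sum\nolimits'|(J_j)_{n0}|^2\sin\omega t
\]
is bounded by $Cv^C$ for $0\le t\le s=1/v$. We integrate it against $s-t$, using $\int_0^s(s-t)\sin\omega t\,dt=(\omega s-\sin\omega s)/\omega^2\ge cs^3/\omega$. This gives
\begin{equation}\label{chi}
\sum\nolimits'|(J_j)_{n0}|^2/\omega\le Cv^C .
\end{equation}
The matrix elements we need are
\begin{equation}\label{me}
(\partial_jP)_{n0}=-\frac{(J_j)_{n0}}{\omega},\qquad
(K_j)_{n0}=i\,\frac{1-\hat w(\omega)}{\omega}(J_j)_{n0},\qquad
(\bar J_j)_{n0}=\hat w(\omega)(J_j)_{n0}.
\end{equation}
Near $\theta=0$ we have $\Tr PK_j=0$, because $w$ is even, and $\Tr P\bar J_j=\partial_j\Tr PH$. Differentiation gives $\Tr P\partial_lK_j=-\Tr(\partial_lP)K_j$ and $\Tr PS_j=D_j-\Tr(\nabla_jP)\bar J_j$. With $z={\rm Im}\,(J_1)_{0n}(J_2)_{n0}$ we then find
\[
\begin{gathered}
pk=-4\pi\sum\nolimits'\frac{z}{\omega^2},\qquad
2\pi\Tr PF=-4\pi\sum\nolimits'(1-\hat w^2)\frac z{\omega^2},\\
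\Tr PS_j=D_j+2\sum\nolimits'\hat w^2\frac{|(J_j)_{n0}|^2}{\omega}.
\end{gathered}
\]
Since $|\hat w|\le2^{-N}$ in these sums, eq.~(\ref{chi}) yields
\begin{equation}\label{traces}
2\pi\Tr PF=pk+O(\varepsilon),\qquad \Tr PS_j=D_j+O(\varepsilon).
\end{equation}

The same operators almost preserve the range of $P$. In the Hilbert-Schmidt norm,
\begin{equation}\label{off}
\|P^\perp XP\|_{\rm HS}=O(\varepsilon)\qquad\mbox{for }X=\bar J_j,\ S_j,\ F .
\end{equation}
For $\bar J_j$ this follows from (\ref{chi}), (\ref{me}) and $\omega\hat w^2\le\gamma4^{-N}$. For the other two, note that $i[H,\bar J_j]=-\int w'(t)\tau_t(J_j)\,dt$ has order 1. Hence $[H,S_j]=\nabla_j[H,\bar J_j]$ and $i[H,F]=\nabla_1\bar J_2-\nabla_2\bar J_1$ have order 2. In both cases $[X,[H,X]]$ has order 4, and
\[
2\gamma\|P^\perp XP\|_{\rm HS}^2\le2\sum\nolimits'\omega|X_{n0}|^2=\Tr P[X,[H,X]]\le Ce^{CvT}L^{-2}.
\]

We now insert one Dirac quantum of flux. Let $Y_j$ be the transport along the axis from $0$ to $2\pi\hat\jmath$, and put $W_j=U_j^\dagger Y_j$. By (\ref{dirac}), $K_l(\theta+2\pi\hat\jmath)=U_jK_l(\theta)U_j^\dagger$, so the transport from $0$ to $-2\pi\hat\jmath$ is $U_j^\dagger W_j^\dagger$. Expand $Y^\dagger H(\theta)Y$ to second order along these two paths. The third derivative is $O(\varepsilon)$ by (\ref{eps}). Thus, in operator norm and with all operators taken at $\theta=0$,
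\begin{equation}\label{taylor}
\begin{aligned}
W_j^\dagger HW_j&=H+2\pi\bar J_j+2\pi^2S_j+O(\varepsilon),\\
W_jHW_j^\dagger&=H-2\pi\bar J_j+2\pi^2S_j+O(\varepsilon).
\end{aligned}
\end{equation}
Any projector $P'$ of rank $p$ and finite energy satisfies
\[
\Tr P'H-\Tr PH=\Tr P'P^\perp(H-\lambda_p)+\Tr(1-P')P(\lambda_p-H)\ge\gamma\Tr P'P^\perp .
\]
For $P'=W_jPW_j^\dagger$ and for $P'=W_j^\dagger PW_j$ the last trace has the same value, $\kappa_j^2=p-\|PW_jP\|^2_{\rm HS}$. When the two inequalities are added, $\bar J_j$ cancels, and (\ref{traces}) gives
\begin{equation}\label{kap}
\kappa_j^2\le2\pi^2D_j/\gamma+O(\varepsilon).
\end{equation}

There is a second constraint on $\kappa_j$. Take $P'=W_jPW_j^\dagger$. Eqs.~(\ref{off}) and (\ref{taylor}) give $\|[H,P']\|_{\rm HS}=O(\varepsilon)$. Since $[H,P']_{n0}=\omega P'_{n0}$, also $\|P^\perp P'P\|_{\rm HS}=O(\varepsilon)$. The eigenvalues $y$ of $PP'P$ on the range of $P$ lie in $[0,1]$ and obey $\sum(1-y)=\kappa_j^2$, so each is at least $1-\kappa_j^2$. Therefore
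\begin{equation}\label{dich}
\kappa_j^2(1-\kappa_j^2)\le\sum y(1-y)=\|P^\perp P'P\|^2_{\rm HS}=O(\varepsilon^2).
\end{equation}
Suppose now that for some fixed $\zeta<1$,
\begin{equation}\label{stiff}
2\pi^2D_j\le\zeta\gamma,\qquad j=1,2 .
\end{equation}
Then (\ref{kap}) keeps $\kappa_j^2$ away from 1, and (\ref{dich}) forces $\kappa_j=O(\varepsilon)$. Thus $W_1$ and $W_2$ commute with $P$ up to $O(\varepsilon)$.

Next we compute the holonomy around the flux square in two ways. Let $Y(s,u)$ be the transport along $(0,0)\to(s,0)\to(s,u)$, and $\tilde Y(s)$ the transport along $(0,0)\to(0,2\pi)\to(s,2\pi)$. The operator $Y^\dagger(\partial_s-iK_1)Y$ vanishes at $u=0$, and its $u$ derivative is $iY^\dagger FY$. So ${\cal W}(s)=\tilde Y(s)^\dagger Y(s,2\pi)$ obeys
\[
{\cal W}(0)=1,\qquad \partial_s{\cal W}=i{\cal W}\int_0^{2\pi}Y(s,u)^\dagger F(s,u)Y(s,u)\,du .
\]
By (\ref{eps}) the integrand is $F(0)+O(\varepsilon)$. On the other hand, eq.~(\ref{dirac}) gives $Y(2\pi,2\pi)=U_1Y_2U_1^\dagger Y_1$ and $\tilde Y(2\pi)=U_2Y_1U_2^\dagger Y_2$. As $U_1$ and $U_2$ commute,
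\begin{equation}\label{hol}
W_2^\dagger W_1^\dagger W_2W_1={\cal W}(2\pi)=e^{4\pi^2iF(0)}+O(\varepsilon).
\end{equation}
We compress both sides to the range of $P$ and take determinants, the device used for short-range systems in \cite{BBDF}. The left side gives $|\det PW_1P|^2|\det PW_2P|^2+O(\varepsilon)=1+O(\varepsilon)$. By (\ref{off}) the right side gives $\exp(4\pi^2i\Tr PF)+O(\varepsilon)$. With (\ref{traces}), we have shown that (\ref{gap}) and (\ref{stiff}) imply
\begin{equation}\label{phase}
e^{2\pi ipk}=1+O(\varepsilon).
\end{equation}

It remains to show that in case (b) the condition (\ref{stiff}) follows from the gap. Give the forward hoppings on each link $\ell$ a separate phase $e^{ia_\ell}$, and write $\partial_\ell=\partial/\partial a_\ell$ at $a=0$. For $|a_\ell|\le1/L$, let $D[a]$ be the second derivative of $\Tr PH$ in the direction $a$. Let $K_\ell$ be built from $\partial_\ell H$ as in (\ref{K}), with $N$ free again. Perturbation theory at fixed $L$ gives
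\[
D[a]=\sum_{\ell,\ell'}a_\ell a_{\ell'}\Tr P\partial_\ell\partial_{\ell'}H-2\sum\nolimits'|J_{n0}|^2/\omega,\qquad J=\sum_\ell a_\ell\partial_\ell H .
\]
Eqs.~(\ref{chi}) and (\ref{me}) hold for this $J$ too, because $LJ$ is extensive. Hence
\begin{equation}\label{Xi}
D[a]=\sum_{\ell,\ell'}a_\ell a_{\ell'}\Xi_{\ell\ell'}+O(2^{-N}),\qquad
\Xi_{\ell\ell'}=\Tr P\big(\partial_\ell\partial_{\ell'}H-i[K_\ell,\partial_{\ell'}H]\big).
\end{equation}

Fix $\ell$ and give $O_b$ the weight $\rho_b=(1+\dist(b,\ell))^\beta$. The triangle inequality gives $\rho_a\le(1+\dist(a,b))^\beta\rho_b$. By (\ref{H}) and (\ref{weight}), the coefficients in (\ref{key}) then satisfy $\sum_{a,\nu}\rho_a|c^\nu_{ab}|\le C\rho_b$. In the same way,
\[
\sum_b\rho_b\|\delta_b\partial_\ell H\|\le C,\qquad
\sum_{\ell'}\rho_{\ell'}\|\partial_\ell\partial_{\ell'}H\|\le C,\qquad
\sum_{\ell'}\rho_{\ell'}\|[\partial_{\ell'}H,X]\|\le C\sum_b\rho_b\|\delta_bX\| .
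\]
Gronwall's inequality, applied to (\ref{ode}) with $n=1$ and these weights, gives $\sum_b\rho_b\|\delta_b\tau_t(\partial_\ell H)\|\le Ce^{C|t|}$. It follows that $\sum_{\ell'}\rho_{\ell'}|\Xi_{\ell\ell'}|\le Ce^{CT}$.

On the links of direction $j$ take $a_\ell$ equal to $L^{-1}$, to $L^{-1}\cos(2\pi x_j/L)$ and to $L^{-1}\sin(2\pi x_j/L)$ in turn, with $a_\ell=0$ on the other links. The first choice gives $D_j$. The other two are gradients of periodic functions, so they are pure gauges and $D[a]=0$. Subtracting them from the first, we obtain
\begin{equation}\label{D0}
D_j=\frac1{L^2}\sum_{\ell,\ell'\parallel\hat\jmath}\Big(1-\cos\frac{2\pi(x_j-x_j')}L\Big)\Xi_{\ell\ell'}+O(2^{-N})
=O\big(e^{CT}L^{-\beta}+2^{-N}\big),
\end{equation}
since the bracket is at most $C(\dist(\ell,\ell')/L)^\beta$. Taking for $N$ the integer part of a small multiple of $\ln L$ gives $D_j=O(L^{-c})$. So (\ref{stiff}) holds for large $L$.

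Eqs.~(\ref{rate}), (\ref{phase}) and (\ref{D0}) establish our result.

\medskip
\noindent{\bf Theorem.} {\it Let the Hamiltonian (\ref{H}) satisfy the gap condition (\ref{gap}) at zero flux. In cases (a) and (c), assume also (\ref{stiff}). Then for each large $L$ there is an integer $n$ such that
\begin{equation}\label{main}
\Big|k-\frac np\Big|\le
\begin{cases}
CL^{-c}&\mbox{for QED and for $V=V_0r^{-\sigma}$, $\sigma>0$},\\[1mm]
Ce^{-c\sqrt{\ln L}}&\mbox{for $V=-V_0\ln r$}.
\end{cases}
\end{equation}
No coupling is required to be small.}
\medskip

For $\sigma=1$ this is the integer and fractional quantization of the Hall conductivity with the unscreened Coulomb interaction, from the gap alone. For QED, eq.~(\ref{mR}) turns it into
\begin{equation}\label{final}
2\pi\Big(\frac m{e^2}\Big)_R=2\pi\frac m{e^2}+\frac np+O(L^{-c}).
\end{equation}
If the bare level $2\pi m/e^2$ is an integer and $p=1$, then $4\pi(m/e^2)_R$ is an {\it even} integer, up to an error that vanishes as $L\to\infty$. Under our hypotheses this proves the quantization rule proposed in \cite{GZ} at any coupling, and excludes its odd values.

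The integer can also be identified. Suppose that (\ref{gap}) and (\ref{stiff}) hold uniformly as the charge is raised from $0$ to $e$, with $m$ and the $t_\mu$ fixed. At fixed $L$ the resolvent of $H$ and the operators $J_jP$ are norm continuous along this path, and so $k$ is continuous. Once the error in (\ref{main}) is below $1/2p$, the integer $n$ cannot jump. It therefore keeps its value at $e=0$, which for a quadratic $H_F$ is the one-loop value. Thus the Coleman-Hill theorem has no nonperturbative corrections anywhere along such a path.

The gap is an assumption here, as it is in \cite{HM}, and our error bounds are weaker than the exponential ones known for short-range forces \cite{BDFW}. For the photon and the logarithmic potential, condition (\ref{stiff}) takes the place of the unbroken gauge symmetry assumed in \cite{CH}. Some such condition is to be expected, since a Higgs phase has a gap too. The lattice spacing has been held fixed throughout, and the continuum limit and non-Abelian groups lie outside the present proof.

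\end{document}
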